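\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\xsw}{\mathbf{x}^{SW}}
\newcommand{\xnw}{\mathbf{x}^{NW}}
\newcommand{\Ct}{\widetilde{C}}

\begin{document}

\title[The $\tau$-bound from a single grid diagram]
{The $\tau$-bound for the Thurston--Bennequin number\\ from a single grid diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Plamenevskaya's inequality $tb+|r|\le 2\tau-1$ for
Legendrian knots in $S^3$, directly from the description of $\tau$ by a grid
diagram. The same argument shows that the Legendrian grid invariants are not
torsion.
\end{abstract}

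\maketitle

\section{Introduction}

Consider a Legendrian knot $K$ in the standard contact $S^3$, with
Thurston--Bennequin number $tb(K)$ and rotation number $r(K)$. Bennequin
\cite{Be} bounded $tb(K)+|r(K)|$ in terms of the genus of $K$. Plamenevskaya
showed that the genus can be replaced by the concordance invariant $\tau(K)$ of
\cite{OS}, \cite{Ra}.

\begin{theorem}[\cite{Pl}]\label{main}
Every Legendrian knot $K$ in $(S^3,\xi_{\rm standard})$ satisfies
$$
tb(K)+|r(K)|\le 2\tau(K)-1 .
$$
\end{theorem}

Here $\tau$ may be taken with coefficients in $\Z$, as in \cite{Pl}, or in any
field.

We know of three earlier routes to this bound. The original one uses the
Heegaard Floer contact invariant, its naturality under Legendrian surgery, the
relation of $\tau$ to large surgeries, and the additivity of $\tau$. The second
combines Bennequin's theorem that transverse knots can be braided with an
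inequality for braids, due to Livingston \cite{Li} and modeled on work of Rudolph
\cite{Ru}. That deduction is short, but it rests on three theorems about $\tau$:
additivity, the four-ball genus bound, and the calculation for torus knots. The
third, and the closest to ours, is due to Ozsv\'ath, Szab\'o and Thurston
\cite{OST}; see also \cite{OSS}. They follow two canonical cycles through the
chain maps associated with moves of a grid diagram, conclude that these cycles
are not torsion, and then pass to $\tau$ by a duality between a knot and its
mirror.

Our proof takes place in one fixed grid diagram. It uses no grid moves,
cobordisms, braids or duality, and no property of $\tau$ beyond its description
by the grid complex. Let $\xnw$ be the generator formed by the northwest corners
of the squares marked $O$. Its Alexander grading is $(tb+r+1)/2$, so it is enough
to show that $\xnw$ occurs in every cycle that generates $\widehat{HF}(S^3)$. It
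visibly occurs in no boundary, so we only have to find \emph{one} cycle that
contains it. Proposition~\ref{cycle} writes one down.

That proposition is the new step; its ingredients are known. When the $O$'s lie
on the descending diagonal, $\xnw$ is itself a cycle and computes $\tau$; see
\cite{Sa1}, \cite[Lemma 6.1]{Ca}, \cite{AJMV}. The maps $\Phi_k$ that produce our
cycle are the basepoint maps of Sarkar \cite{Sa2}; compare \cite{BL}. The idea of
reading $tb$ and $r$ from the gradings of a generator made of corners of marked
squares comes from \cite{OST}.

\section{The Invariant $\tau(K)$ and Grid Diagrams}

We recall the grid complex of \cite{MOS}, \cite{MOST}. The coefficient ring
$\Lambda$ is $\Z$ or a field. A reader who takes $\Lambda=\Z/2$ can ignore the
signs of rectangles.

A grid diagram is an $n\times n$ array of unit squares with one $O$ and one $X$,
in different squares, in each row and each column. Write $\OO$ and $\XX$ for the
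sets of centers of the marked squares. Vertical segments from $X$ to $O$, passing
over horizontal segments from $O$ to $X$, form an oriented link. We assume that
it is a knot $K$. Label the $O$'s as $O_0,\dots,O_{n-1}$ \emph{from top to
bottom}. By row $k$ and column $k$ we mean the row and the column that contain
$O_k$.

Glue the opposite sides of the array to get a torus. A \emph{state} is a set of
$n$ lattice points, one on each horizontal and each vertical grid circle. For
finite sets $P,Q$ in the plane, let $I(P,Q)$ be the number of pairs
$(p,q)\in P\times Q$ with $p_1<q_1$ and $p_2<q_2$, and extend $I$ bilinearly.
Drawing a state $\x$ in $[0,n)\times[0,n)$, put
\begin{equation}\label{MP}
M_P(\x)=I(\x-P,\x-P)+1 \qquad (P=\OO \text{ or } \XX).
\end{equation}
The Maslov degree and the Alexander grading are
\begin{equation}\label{MA}
M=M_{\OO},\qquad 2A=M_{\OO}-M_{\XX}-n+1 .
\end{equation}

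A \emph{rectangle from $\x$ to $\y$} is an embedded rectangle in the torus whose
SW and NE corners are the points of $\x\setminus\y$, and whose NW and SE corners
are the points of $\y\setminus\x$. It is \emph{empty} if its interior misses
$\x$. Let $C^-$ be the free $\Lambda[U_0,\dots,U_{n-1}]$-module on the states,
where each $U_k$ lowers $M$ by $2$ and $A$ by $1$, and set
$$
\partial^-\x=\sum_{\y}\ \sum_{R}\ \pm\Big(\prod_{O_k\in R}U_k\Big)\,\y .
$$
The inner sum runs over the empty rectangles from $\x$ to $\y$. The following is
the only result from Floer theory that we use.

\begin{prop}[{\cite[Theorem 3.3]{MOS}}]\label{grid}
$(C^-,\partial^-)$ is a chain complex, graded by $M$ and filtered by $A$, and over
$\Lambda[U_0]$ it has the filtered homotopy type of the knot Floer complex of $K$.
Thus $H_*(C^-/U_0)=\widehat{HF}(S^3)$ is a copy of $\Lambda$ in degree $0$, and
$\tau(K)$ is the least $m$ such that some nonzero class in it is represented by a
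cycle whose terms all have $A\le m$.
\end{prop}

In \cite{MOS} the coefficients are $\Z/2$. Over $\Z$, and hence over any field,
each empty rectangle carries the sign of its unique holomorphic representative.
The orientations and the removal of extra basepoints are treated in \cite{AE}, and
the signs are matched with the combinatorial signs of \cite{MOST} in
\cite[Theorem 1.1]{Ef}. We never need to know which rectangle has which sign.

Setting all $U_k$ to zero gives a complex $(\Ct,\partial)$. The states are a basis
of $\Ct$, and $\partial$ counts the empty rectangles that contain no $O$. The next
fact is standard.

\begin{cor}\label{tilde}
$H_0(\Ct)\cong\Lambda$, and some nonzero class in $H_0(\Ct)$ is represented by a
linear combination of states with $A\le\tau(K)$.
\end{cor}

\begin{proof}
Let $C_k=C^-/(U_0,\dots,U_k)$. For $k\geq 1$, multiplication by $U_k$ is injective
on $C_{k-1}$ with cokernel $C_k$, so the sequence
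$$
H_{d+2}(C_{k-1})\to H_d(C_{k-1})\to H_d(C_k)\to H_{d+1}(C_{k-1})
$$
is exact. By induction on $k$, for all $d\ge0$ the outer terms vanish and the
middle map is an isomorphism. Now project the cycle of Proposition~\ref{grid} from
$C_0$ to $C_{n-1}=\Ct$.
\end{proof}

\section{The Northwest State and Legendrian Knots}

Let $\xsw$ and $\xnw$ be the states formed by the SW corners and by the NW corners
of the squares marked $O$. A rectangle from $\xsw$ has an $O$ in its SW square,
and a rectangle to $\xnw$ has an $O$ in its NW square. Therefore, in $\Ct$,
\begin{equation}\label{obvious}
\xsw \text{ is a cycle, and } \xnw \text{ occurs in no boundary.}
\end{equation}
Let $\Phi_k\colon\Ct\to\Ct$ be the coefficient of the monomial $U_k$ in
$\partial^-$. It counts the empty rectangles that contain $O_k$ and no other $O$.
The coefficient of $U_k$ in $(\partial^-)^2=0$ reads
$\partial\Phi_k+\Phi_k\partial=0$, so $\Phi_k$ takes cycles to cycles.

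\begin{prop}\label{cycle}
The cycle $\Phi_{n-1}\cdots\Phi_2\Phi_1(\xsw)$ contains $\xnw$ with
coefficient~$\pm1$.
\end{prop}

\begin{proof}
The coefficient is a signed count of sequences $R_1,\dots,R_{n-1}$ of empty
rectangles leading from $\xsw$ to $\xnw$, in which $R_k$ contains $O_k$ and no
other $O$. We show that there is exactly one such sequence.

Let $\ell$ be the vertical circle along the left side of column $0$. For $k\ge1$,
let $S_k$ be the strip in row $k$ that starts with the square of $O_k$ and runs to
the right until it reaches $\ell$ (Fig.~\ref{strips}). For $0\le k\le n-1$, let
$\x_k$ consist of the NW corners of the squares of $O_1,\dots,O_k$, the SW corners
of the squares of $O_{k+1},\dots,O_{n-1}$, and the point of $\ell$ at the bottom
of row $k$. Then $\x_0=\xsw$, $\x_{n-1}=\xnw$, and $S_k$ is an empty rectangle
from $\x_{k-1}$ to $\x_k$. So $S_1,\dots,S_{n-1}$ is one such sequence.

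\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=0.85]
\foreach \a/\b in {1/3,3/2,0/1,2/0}
  {\fill[gray!25] (\a,\b) rectangle (4,\b+1);}
\draw[gray] (0,0) grid (5,5);
\foreach \a/\b in {1/3,3/2,0/1,2/0}
  {\draw[thick] (\a,\b) rectangle (4,\b+1);}
\draw[very thick] (4,0) -- (4,5);
\node[above] at (4,5) {$\ell$};
\foreach \a/\b/\k in {4/4/0,1/3/1,3/2/2,0/1/3,2/0/4}
  {\node at (\a+0.5,\b+0.5) {$O_{\k}$}; \fill (\a,\b) circle (0.11);}
\foreach \a/\b in {4/0,1/4,3/3,0/2,2/1}
  {\draw[thick,fill=white] (\a,\b) circle (0.11);}
\end{tikzpicture}
\end{center}
\caption{The shaded strips lead from $\xsw$ (black) to $\xnw$ (white). One point
slides down $\ell$, and each of the others moves up one step.}
\label{strips}
\end{figure}

Let $R_1,\dots,R_{n-1}$ be any such sequence, and let $E(i,j)$ be the multiplicity
of $\sum R_k-\sum S_k$ in the square in row $i$ and column $j$. Both sequences
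cover $O_1,\dots,O_{n-1}$ once and miss $O_0$, so $E(i,i)=0$ for all $i$.

For a rectangle from $\x$ to $\y$, the alternating sum $NE-NW+SW-SE$ of the four
multiplicities around a lattice point is the coefficient of that point in
$\x-\y$. The two sequences have the same ends, so all these sums vanish for $E$.
Hence any two rows of $E$ differ by a constant, and since $E(0,0)=0$,
$$
E(i,j)=E(i,0)+E(0,j).
$$
Both terms on the right are nonnegative, because the strips miss row $0$ and
column $0$. Taking $j=i$ shows that $E(i,0)=E(0,i)=0$ for all $i$. Thus $E=0$.

Suppose, by induction, that $R_j=S_j$ for $j<k$. Then $R_k$ starts at $\x_{k-1}$,
and it lies in rows $k,\dots,n-1$ because $E=0$. The point of $\x_{k-1}$ at the
bottom of any of these rows is the SW corner of a square marked $O$. So the SW
square of $R_k$ contains an $O$, which must be $O_k$. As $R_k$ misses row $k-1$,
it has height one, and its NE corner is the point of $\x_{k-1}$ at the top of row
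$k$. Therefore $R_k=S_k$.
\end{proof}

Now let $K$ be an oriented Legendrian knot. Its classical invariants are read from
a generic front by the usual formulas (see \cite[Section 2]{OST})
$$
tb=\text{writhe}-\#(\text{left cusps}),\qquad
2r=\#(\text{down cusps})-\#(\text{up cusps}).
$$
We turn the front into a grid diagram in the standard way. Stretch it horizontally
until all slopes lie in $(-1,1)$. Approximate each arc between cusps by a generic
zigzag of segments of slope $\pm1$, using slope $-1$ for the overstrand and $+1$
for the understrand at each crossing. Rotate the picture $45^\circ$ clockwise and
space the segments evenly. The result is a grid diagram of $K$ itself, not of its
mirror. The left cusps have become the NW corners of the knot diagram, and the
right cusps its SE corners.

\begin{prop}[cf.\ {\cite[Theorem 1.1]{OST}}]\label{grading}
In this diagram, $M(\xnw)=0$ and $2A(\xnw)=tb(K)+r(K)+1$.
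\end{prop}

\begin{proof}
We first find $tb$ and $r$ in the grid. Write $\delta s$ for the final point minus
the initial point of a segment $s$ of the knot. Then
$\OO-\XX=\sum_v\delta v=-\sum_h\delta h$, with sums over the vertical and the
horizontal segments. If $v$ runs up from $(a,b)$ to $(a,b')$ and $h$ runs right
from $(c,e)$ to $(c',e)$, then $I(\delta v,\delta h)$ is $-1$ when $c\le a<c'$ and
$b<e\le b'$, and is $0$ otherwise. The first case means that $v$ and $h$ form a
crossing, which is negative, or a NW corner. Reversing one segment changes the
sign of $I(\delta v,\delta h)$ and of the crossing, while at a corner the two
segments can only be reversed together. So each crossing contributes its sign to
$\sum I(\delta v,\delta h)$, each NW corner contributes $-1$, and
$$
I(\OO-\XX,\OO-\XX)=-tb .
$$
Let $d$ be the number of segments that point down or left; these are the
descending segments of the zigzag front. Two of them meet at each down cusp, none
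at an up cusp, and there is one at each of the other corners. There are $2n$
corners in all, so $2d=2n+2r$, that is, $d=n+r$.

Moving the bottom point $(a,0)$ of a state to $(a,n)$ changes its contribution to
$I(\x-P,\x-P)$ from $(n-1-a)-(n-a)=-1$ to $a-a=0$. So for states drawn in
$[0,n)\times(0,n]$, formula \eqref{MP} becomes $M_P(\x)=I(\x-P,\x-P)$. Drawn
there, $\xnw$ is the translate of $\OO$ by $(-\frac12,\frac12)$. Translating one
or both arguments of $I(\OO,\OO)$ by this vector does not change it, so
$M_{\OO}(\xnw)=0$. Translating $\OO$ adds one pair to $I(\OO,\XX)$ for each
segment pointing down, and one pair to $I(\XX,\OO)$ for each segment pointing
left. Hence
$$
M_{\XX}(\xnw)=I(\OO-\XX,\OO-\XX)-d=-tb-r-n,
$$
and \eqref{MA} gives $2A(\xnw)=tb+r+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The state $\xnw$ has degree $0$. By \eqref{obvious}, taking its coefficient
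defines a linear map $H_0(\Ct)\to\Lambda$. This map is onto by
Proposition~\ref{cycle}, and so it is injective, as $H_0(\Ct)\cong\Lambda$. Hence
$\xnw$ occurs in the cycle of Corollary~\ref{tilde}, and by
Proposition~\ref{grading},
$$
tb(K)+r(K)+1=2A(\xnw)\le 2\tau(K).
$$
A half-turn of the front in its plane preserves $tb$ and the oriented knot type,
and exchanges up and down cusps. So the same bound holds with $-r(K)$ in place of
$r(K)$.
\end{proof}

\noindent{\bf Example 1}\quad Let $n=3$ and $\Lambda=\Z/2$, with the $O$'s on the
ascending diagonal. Here $\xnw=\{(0,1),(1,2),(2,0)\}$ is not a cycle: its boundary
has three terms. We find $\Phi_1(\xsw)=\{(0,0),(1,2),(2,1)\}$ and
$$
\Phi_2\Phi_1(\xsw)=\xnw+\{(0,2),(1,0),(2,1)\}.
$$
The boundary of the second state consists of the same three terms.

\section{An Application: the grid invariants are not torsion}

The non-vanishing theorem on which the proof in \cite{OST} is based was not needed
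above, but it also follows from Proposition~\ref{cycle}. Take $\Lambda=\Z/2$. Let
$CK^-$ be the module $C^-$ with the part of $\partial^-$ that counts rectangles
containing no $X$. The states $\z^-$ and $\z^+$, formed by the SW corners and by
the NE corners of the squares marked $X$, are cycles in $CK^-$.

\begin{theorem}[{\cite[Theorem 1.5]{OST}}]
For all $m\ge0$, the classes $U_0^m[\z^\pm]\in H_*(CK^-)$ are nonzero.
\end{theorem}

\begin{proof}
Setting every $U_k$ to $1$ gives a chain map from $CK^-$ to the complex $\Ct$ of
the diagram with the $X$'s and $O$'s exchanged. It sends $U_0^m\z^-$ to the state
$\xsw$ of that diagram. If this state were a boundary, then
$\Phi_{n-1}\cdots\Phi_1(\xsw)$ would be a boundary containing $\xnw$, contrary to
\eqref{obvious}. For $\z^+$, apply this to the diagram rotated by a half-turn.
\end{proof}

\end{document}
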